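# The exact price of α-fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Ding and Granot determined the worst-case efficiency loss of proportional fairness and of max-min fairness on convex utility sets. These are the cases $\alpha=1$ and $\alpha=\infty$ of $\alpha$-fairness. We determine the worst case for every $\alpha\in(0,\infty)$, every number of players and every vector of maximum achievable utilities. For equal maxima, this closes the gap in the near-tight bound of Bertsimas, Farias and Trichakis. We also show that the problem is NP-hard when the players have arbitrary weights, already for proportional fairness.

## 1. Setting and previous results

Fix $n\ge2$ and $L_1\ge\dots\ge L_n>0$, and put $M_k=L_1+\dots+L_k$. A *utility set* is a compact convex set $U\subset\mathbb R_+^n$ with $\max_{u\in U}u_i=L_i$ for every $i$.

For $\alpha>0$ let $f_\alpha(s)=s^{1-\alpha}/(1-\alpha)$, with $f_1=\log$. Given weights $w_i>0$, the *fair point* $u^\alpha(U)$ maximizes $\sum_i w_if_\alpha(u_i/L_i)$ on $U$. It is unique and positive, because $f_\alpha$ is strictly concave, $f_\alpha'(0+)=\infty$, and $U$ contains a positive vector. We mainly study two rules.

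- The **standard rule** has $w_i=L_i^{1-\alpha}$. It maximizes $\sum_i f_\alpha(u_i)$, as in [2, 5].
- The **relative rule** has $w_i=1$. It compares the fractions $u_i/L_i$, as max-min fairness does in [1, 3].

Both rules are proportional fairness at $\alpha=1$, and they coincide when the $L_i$ are equal. Define
$$
\Gamma=\sup_U\frac{\max_{u\in U}\sum_i u_i}{\sum_i u_i^\alpha(U)},\qquad \mathrm{POF}=1-\frac1\Gamma .
$$
Thus POF is the worst-case price of fairness for the given $\alpha$, $L$ and rule. Throughout, $\beta=1/\alpha$.

**Previous results.** Bertsimas, Farias and Trichakis [1] bounded the prices of proportional and max-min fairness. Cao, Ding and Granot [3, Theorems 1–3] found both prices exactly, for all $n$ and $L$.

For general $\alpha$ and equal $L_i$, the best bound I know is that of Bertsimas, Farias and Trichakis [2]. It can be written as
$$
\mathrm{POF}\le\max_{x\in[1,n]}g(x),\qquad g(x)=\Big(1-\frac1x\Big)\frac{n-x}{n-x+x^\beta}. \tag{1}
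$$
Their examples show that (1) is nearly tight. To my knowledge, for no $\alpha\in(0,\infty)\setminus\{1\}$ was the exact price known for general $n$, even with equal $L_i$.

The bounds of [3] are attained, so they cannot be lowered. We extend them to the whole family, and we replace (1) by an equality.

## 2. Results

Put $\omega_i=w_i^\beta$. For a positive vector $c$, whose entries we call prices, define
$$
A(c)=\sum_i\omega_ic_i^{1-\beta},\qquad B(c)=\sum_iL_i\omega_ic_i^{-\beta},
$$
$$
U_c=\Big\{u:\ 0\le u\le L,\ \sum_i c_iu_i/L_i\le1\Big\}.
$$
For $1\le k<n$, let $\Delta_k$ be the set of positive $c$ with $c_1+\dots+c_k\le1$ and $c_{k+1}=\dots=c_n=1$.

**Theorem 1 ($\alpha\ge1$).** For either rule and every $L$,
$$
\Gamma=\max_{1\le k<n}\ \max_{c\in\Delta_k}F_k(c),\qquad
F_k(c)=\frac{A(c)}{B(c)}\Big(M_k+L_{k+1}\Big(1-\sum_{i\le k}c_i\Big)\Big).
$$
Each $F_k$ is strictly log-concave. The worst case is attained by $U_c$ for a maximizing $c$.

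Theorem 1 contains both cases treated in [3]. Write $r=\sum_{i\le k}c_i$. At $\alpha=1$, Cauchy–Schwarz turns the formula into
$$
\max_{k,\ 0<r\le1}\ \frac{n\,(M_k+(1-r)L_{k+1})}{(\sum_{i\le k}\sqrt{L_i})^2/r+M_n-M_k}.
$$
For the relative rule, setting $\beta=0$ gives
$$
\sup_{k,\ 0<r\le1}\ \frac{(r+n-k)(M_k+(1-r)L_{k+1})}{M_n}.
$$
These are the quantities evaluated in Theorems 2 and 3 of [3].

For $\alpha<1$, Theorem 1 can fail (see Theorem 3(b)), and $k$ has to be replaced by a real parameter. For $K\in[L_1,M_n]$, let $y(K)$ be the vector of the form $(1,\dots,1,\theta,0,\dots,0)\in[0,1]^n$ with $\sum_iL_iy_i(K)=K$. Put $S(v)=\sum_iw_iv_i^{1-\alpha}$.

**Theorem 2 ($\alpha<1$).** For either rule and every $L$,
$$\Gamma=\max_{L_1\le K\le M_n}\frac K{W(K)},$$
where $W(K)$ is the value of the convex program
$$
\min\Big\{\sum_iL_iv_i:\ v\in(0,1]^n,\ \ \sum_iw_iy_i(K)v_i^{-\alpha}\le S(v),\ \ \max_iw_iv_i^{-\alpha}\le S(v)\Big\}.
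$$
The worst case is attained by some $U_c$.

For equal maxima the answer is more explicit. For $0<r\le1$ define
$$
G_k(r)=\Big(1-\frac1{k+1-r}\Big)\Big(1-\frac1{r+(n-k)(r/k)^\beta}\Big),
$$
so that $G_k(1)=g(k)$. Let $g^*=\max\{g(1),g(2),\dots,g(n)\}$.

**Theorem 3 (equal maxima).** Suppose $L_1=\dots=L_n$, and let $h=\lfloor n/2\rfloor$.

**(a)** If $\alpha\ge1$, then
$$\mathrm{POF}=\max\Big\{g^*,\ \max_{0<r\le1}G_h(r)\Big\}.$$
If $1\le\alpha\le h(h-1)/4$, then $\mathrm{POF}=g^*$.

**(b)** If $\alpha<1$, then
$$
\Gamma=\max\ \Big(k+\frac{1-ka}b\Big)\frac{ka^{1-\beta}+b^{1-\beta}+n-k-1}{ka^{-\beta}+b^{-\beta}+n-k-1},
$$
over integers $1\le k<n$ and reals $0<a\le b\le1$ with $ka\le1\le ka+b$. For each $n\ge4$ and all sufficiently small $\alpha$, the maximum is not attained with $b=1$.

**(c)** If $\alpha<1$ and $n\ge4\beta(26\beta^2)^{1+\beta}$, then $\mathrm{POF}=g^*$.

**(d)** For every $\alpha$, the bound (1) is tight if and only if $g$ attains its maximum over $[1,n]$ at an integer.

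In particular, for each fixed $\alpha$ the price is exactly $g^*$ for all large $n$. For $\alpha=2$ and $n=2$, the price is about $0.081$, whereas (1) gives $0.097$. For $\alpha=2$ and $n=8$, it is exactly $1/2$, whereas (1) gives about $0.505$.

Theorem 1 needs only the $n-1$ sets $\{1,\dots,k\}$ of players. With arbitrary weights, choosing the right set is hard.

**Theorem 4 (weighted proportional fairness).** Let $\alpha=1$, let the weights be arbitrary, and put $a_i=\sqrt{w_iL_i}$. Then
$$
\Gamma=\Big(\sum_iw_i\Big)\max_{T,\,p,\,r}\ \frac{\sum_{i\in T}L_i+(1-r)L_p}{(\sum_{i\in T}a_i)^2/r+\sum_{i\notin T}a_i^2},
$$
over nonempty proper subsets $T$ of the players, $p\notin T$ and $0<r\le1$. For rational $w$ and $L$, deciding whether $\Gamma\ge\sum_iw_i$ is NP-hard.

## 3. Two lemmas

The first lemma is the supporting-hyperplane and knapsack reduction of [1, 2, 3], stated as an equality. Let
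$$
D=\{(c,y)\in(0,1]^n\times[0,1]^n:\ c\cdot y\le1\},
$$
$$
K(y)=\sum_iL_iy_i,\qquad F(c,y)=\frac{A(c)K(y)}{B(c)},\qquad v_i(c)=\frac{\omega_ic_i^{-\beta}}{A(c)}.
$$
Then $c\cdot v(c)=1$ and $\sum_iL_iv_i(c)=B/A$. The map $c\mapsto v(c)$ is a bijection of the positive orthant, with inverse $c_i=w_iv_i^{-\alpha}/S(v)$.

**Lemma 5.** For all $\alpha$ and all weights,
$$\Gamma=\sup\{F(c,y):\ (c,y)\in D,\ v(c)\le\mathbf 1\}.$$
For each such pair, $U_c$ is a utility set whose ratio is at least $F(c,y)$.

*Proof.* Use the coordinates $u_i/L_i$. Let $v$ be the fair point of $U$, let $y$ be a utilitarian optimum, and choose $c$ with $v=v(c)$. The gradient of the objective at $v$ is a positive multiple of $c$. Hence $c\cdot y'\le c\cdot v=1$ for every $y'\in U$. Some $y'\in U$ has $y_i'=1$, so $c_i\le1$. Thus $(c,y)\in D$, $v(c)\le\mathbf 1$, and the ratio of $U$ is $F(c,y)$.

Conversely, given such a pair, $U_c$ is a utility set containing $y$ and $v(c)$. The same first-order condition shows that $v(c)$ is its fair point. ∎

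Write $\pi_i=c_i/L_i$ for the price per unit of utility.

**Lemma 6 (exchange).** Assume the rule is standard, or relative with $\alpha<1$. Let $(c,y)\in D$, and let $i\ne j$ satisfy $L_i\ge L_j$ and $\pi_i\ge\pi_j$. Put $X=L_iy_i+L_jy_j$. There is $(c',y')\in D$, differing from $(c,y)$ only at $i$ and $j$, such that
$$
\pi_i'=\pi_j\le\pi_j'\le\pi_i,\qquad L_iy_i'=\min(X,L_i),\qquad L_jy_j'=X-L_iy_i',
$$
and $F(c',y')\ge F(c,y)$. If $v(c)\le\mathbf 1$, then $v(c')\le\mathbf 1$. Moreover,
$$
c\cdot y-c'\cdot y'\ge(\pi_i-\pi_j)\big(\min(X,L_i)-L_jy_j\big)\ge0. \tag{2}
$$

*Proof.* Put $\zeta_l=\omega_lL_l^{1-\beta}$. Then
$$
A=\sum_l\zeta_l\pi_l^{1-\beta},\qquad B=\sum_l\zeta_l\pi_l^{-\beta},\qquad L_lv_l=\zeta_l\pi_l^{-\beta}/A.
$$
For the standard rule all $\zeta_l=1$. Take $\pi_j'=\pi_i$, which preserves $A$ and $B$.

For the relative rule with $\beta>1$, we have $\lambda:=\zeta_i/\zeta_j\le1$. Define $\pi'_j$ by
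$$(\pi_j')^{1-\beta}=\lambda\pi_i^{1-\beta}+(1-\lambda)\pi_j^{1-\beta}.$$
This preserves $A$. It does not increase $B$, because $s\mapsto s^{\beta/(\beta-1)}$ is convex.

In both cases $K$ is unchanged. Both new unit prices are at most $\pi_i\le1/L_i\le1/L_j$, so $c'\le\mathbf 1$. The new values of $L_iv_i$ and $L_jv_j$ are at most the old value of $L_jv_j$, which gives the assertion about $v$.

Finally, the old cost of coordinates $i,j$ is $\pi_iX-(\pi_i-\pi_j)L_jy_j$. The new cost is at most $\pi_iX-(\pi_i-\pi_j)\min(X,L_i)$. This proves (2). ∎

## 4. Proof of Theorem 1

Here $0<\beta\le1$. Steps 1 and 2 hold for arbitrary weights.

### Step 1: the constraint $v(c)\le\mathbf 1$ can be dropped

On $D$ the functions $A$ and $K$ are bounded, and $B\to\infty$ when any $c_i\to0$. So $F$ attains a maximum $t$ on $D$. Taking $c=\mathbf 1$ and $y=e_1$ shows that $t\ge1$.

Let $(c,y)$ be a maximizer and suppose $v_j(c)>1$. Then $c_j<1$, since $c_jv_j\le1$. With $\rho=L_jA/(c_jB)$,
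$$
\frac{\partial}{\partial c_j}\log\frac AB=v_j\,(1-\beta+\beta\rho)>\min(1,\rho).
$$
Raise $c_j$ by a small $\delta$. There are two ways to stay in $D$.

- Divide $y$ by $1+\delta$. This lowers $\log K$ at rate $1$.
- Multiply $y_j$ by $c_j/(c_j+\delta)$. This lowers $\log K$ at rate $L_jy_j/(c_jK)$, which is at most $\rho$ because $K\ge B/A$.

One of the two choices increases $F$, a contradiction. So every maximizer has $v(c)\le\mathbf 1$. By Lemma 5, $\Gamma=t$, and $U_c$ attains it.

### Step 2: a normal form

Every maximizer has the following two properties.

- **(P1)** If $y_i=0$ then $c_i=1$, because $A/B$ is strictly increasing in $c_i$.
- **(P2)** If $y\ne\mathbf 1$ then $c\cdot y=1$.

For fixed $c$, maximizing $K$ is a fractional knapsack problem. So some maximizer has at most one coordinate $y_p\in(0,1)$.

If there is such a coordinate, fix $r=c_py_p$ and replace $(c_p,y_p)$ by $(b,r/b)$, where $b\in[r,1]$. Let $A_0,B_0,K_0$ be the contributions of the other players. The function
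$$
H(b)=(A_0+\omega_pb^{1-\beta})(K_0+L_pr/b)-t\,(B_0+L_p\omega_pb^{-\beta})
$$
has maximum $0$ on $[r,1]$. Moreover,
$$
b^{1+\beta}H'(b)=-A_0L_pr\,b^{\beta-1}+(1-\beta)\omega_pK_0\,b+\beta\omega_pL_p(t-r)
$$
is nondecreasing in $b$. So $H'$ can change sign only from negative to positive, and $H$ attains its maximum at an endpoint. There, $y_p=1$ or $c_p=1$.

Call a maximizer *normal* if $y\ne\mathbf 1$, at most one coordinate of $y$ is fractional, and $y_i<1$ implies $c_i=1$. We have found a normal maximizer unless $y=\mathbf 1$. In that case $c\cdot\mathbf 1\le1=c\cdot v$ and $v\le\mathbf 1$ force $v=\mathbf 1$. Then $t=1$, and $(\mathbf 1,e_1)$ is a normal maximizer.

For a normal maximizer put
$$T=\{i:y_i=1\},\qquad \theta=1-\sum_{i\in T}c_i.$$
By (P2), $T$ is nonempty and the coordinates of $y$ outside $T$ sum to $\theta\in[0,1)$. All prices outside $T$ equal $1$. By optimality, $y_p=\theta$ for some $p\notin T$ with $L_p=\max_{i\notin T}L_i$.

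### Step 3: $T$ can be taken to consist of the largest players

We show that some normal maximizer has $L_j\ge L_p$ for all $j\in T$.

**Standard rule.** Suppose $j\in T$ and $L_j<L_p$. Then $\pi_j\le\pi_p=1/L_p$, since otherwise moving expenditure from $j$ to $p$ increases $K$.

Lemma 6 with $i=p$ gives a maximizer with $c_j'\le L_j/L_p<1$ and $y_j'<1$. By (P1), $y_j'>0$, so $X>L_p$. Since $\pi_jX\le c\cdot y\le1=\pi_pL_p$, we get $\pi_j<\pi_p$. Now (2) gives $c'\cdot y'<1$, contradicting (P2).

**Relative rule.** Choose a normal maximizer with $\sum_{i\in T}L_i$ as large as possible. Suppose $j\in T$ and $L_j<L_p$. Put
$$
s=c_j^\beta,\qquad \varepsilon=1-\theta,\qquad \tau=\frac KB,\qquad q=\frac{c_jL_p}{L_j},\qquad \eta=\frac K{AL_p}.
$$
Note that $\tau\le1$, because $K\le M_n\le B$. We claim that
$$
\tau\,(1/s-1)\le\varepsilon. \tag{3}
$$
Granting (3), swap $(c_j,y_j)$ with $(c_p,y_p)$. This preserves $A$, adds $(L_p-L_j)\varepsilon$ to $K$, and adds $(L_p-L_j)(1/s-1)$ to $B$. By (3), $K/B$ does not decrease. We obtain a normal maximizer with larger $\sum_{i\in T}L_i$, a contradiction.

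To prove (3), first replace $(c_j,y_j,y_p)$ by $(1,0,\theta+c_j)$. This stays in $D$ and does not decrease $A$. It subtracts $L_j(1-q)$ from $K$ and $L_j(1/s-1)$ from $B$. Optimality therefore gives $\tau(1/s-1)\le1-q$. This proves (3) if $q\ge\theta$.

From now on assume $q<\theta$, so that $0<\theta<1$. We can vary $c_j$ in both directions while keeping $c_j+y_p$ fixed. The derivative of $\log F$ must vanish, which gives
$$
(1-\beta)\eta+\beta\tau/q=s. \tag{4}
$$
Next consider the function $H$ of Step 2, with $r=\theta$. Since $H\le0=H(1)$, we have $H'(1)\ge0$. This says $\theta\le(1-\beta)\eta+\beta\tau$. Hence $\theta\le s$ by (4). If $\tau\le\theta$, then $\tau(1/s-1)\le\theta(1/\theta-1)=\varepsilon$, as required.

The remaining case is $q<\theta<\tau$. Dividing $H(\theta)\le0$ by $AL_p$ gives
$$
\varepsilon\le(1-\theta^{1-\beta})\,\eta'+(\theta^{1-\beta}-\theta)\,\frac\tau\theta,\qquad \eta'=\frac{K+\varepsilon L_p}{AL_p}.
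$$
So the affine function $\lambda\mapsto(1-\lambda)\eta'+\lambda\tau/\theta$ is at least $1$ at $\lambda_0=(\theta^{1-\beta}-\theta)/\varepsilon$. It is also at least $1$ at $\lambda=1$. Since $\theta^{1-\beta}\le\beta+(1-\beta)\theta$, we have $\lambda_0\le\beta\le1$. Hence the function is at least $1$ at $\lambda=\beta$.

Also $K\ge L_p$, because $(c,e_p)\in D$. Thus $\eta'\le(1+\varepsilon)\eta$. Using (4) and $q<\theta$,
$$
1\le(1-\beta)\eta'+\beta\tau/\theta\le(1+\varepsilon)s.
$$
So $1/s-1\le\varepsilon$, and (3) follows from $\tau\le1$.

### Step 4: conclusion

Under both rules, players with equal $L_i$ are interchangeable. So we may take $T=\{1,\dots,k\}$ and $p=k+1$, and then $t=F_k(c)$ with $c\in\Delta_k$. Conversely, every value of $F_k$ is a value of $F$ on $D$.

On $\Delta_k$, the function $A$ is positive and concave, and the last factor of $F_k$ is positive and affine. The function $\log B$ is a log-sum-exp of constants and of the strictly convex functions $\log(L_i\omega_i)-\beta\log c_i$, $i\le k$. It is therefore strictly convex. Hence $\log F_k$ is strictly concave. ∎

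## 5. Proof of Theorem 2

Write the pairs of Lemma 5 in the coordinates $(v,y)$. The conditions become $v\in(0,1]^n$, $y\in[0,1]^n$, and
$$
\sum_iw_iy_iv_i^{-\alpha}\le S(v),\qquad \max_iw_iv_i^{-\alpha}\le S(v).
$$
The objective is $K(y)/\sum_iL_iv_i$. Since $\alpha<1$, the function $S$ is concave, so the constraints are convex in $v$. They hold at $v=\mathbf 1$. They also force $v_i\ge(w_i/\sum_lw_l)^\beta$, so the feasible set is compact.

Among the maximizers choose one with $y$ lexicographically largest. Suppose that $i<j$, $y_i<1$ and $y_j>0$. If $\pi_i\le\pi_j$, transfer a small amount from $L_jy_j$ to $L_iy_i$. If $\pi_i>\pi_j$, apply Lemma 6. Either way we get a maximizer with lexicographically larger $y$, a contradiction.

Hence $y=y(K)$ for $K=K(y)$. Finally, $K\ge L_1$ because $(c,e_1)\in D$. Lemma 5 completes the proof. ∎

## 6. Proof of Theorem 3

By scaling, assume $L_i=w_i=1$. For $0<r\le1$, take $c\in\Delta_k$ with $c_1=\dots=c_k=a=r/k$. Put
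$$
N=n-k,\qquad z=Na^\beta,\qquad P=k+1-r,\qquad Q=r+z.
$$
Then $a^\beta A=Q$ and $a^\beta B=P+Q-1$. So, for every $\beta>0$,
$$
1-\frac1{F_k(c)}=\Big(1-\frac1P\Big)\Big(1-\frac1Q\Big)=G_k(r). \tag{5}
$$

### Part (a)

By strict log-concavity and symmetry, the maximizer of $F_k$ has $c_1=\dots=c_k$. Theorem 1 gives $\mathrm{POF}=\max_{k,r}G_k(r)\ge g^*$.

Suppose the maximum is attained at $(k,r)$ and exceeds $g^*$. We must show that $k=h$. We have $r<1$, and $P,Q>1$ because $g^*\ge0$. Differentiation gives
$$
(\log G_k)'(r)=\frac1{R(z)}-\frac1{P(P-1)},\qquad R(z)=\frac{(r+z)(r+z-1)}{1+\beta z/r}. \tag{6}
$$
For fixed $r$, the function $R$ is strictly increasing on $z>1-r$, because $\beta\le1$.

At the maximum, $R(z)=P(P-1)$, which implies $Q>P$. Since $N+1>Q$ and $P>k$, we get $N\ge k$. If $N\in\{k,k+1\}$, then $k=h$.

So suppose $N\ge k+2$. Put
$$
z'=(N-1)(k+1)^{-\beta},\qquad Q'=1+z',\qquad \delta=Q'-P.
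$$
Then $g(k+1)=(1-\frac1{P+r})(1-\frac1{Q'})$. Since $a(k+1)=r+a$, Bernoulli's inequality gives
$$
z=a^\beta+z'(r+a)^\beta\le Q'+\beta\big[a-1+z'(r+a-1)\big].
$$
The bracket is an affine function of $z'$ with slope at most $a$. It is negative at $z'=0$. At $z'=k-r=P-1$ it equals $-(1-r)(1-a+k-r)\le0$. Therefore
$$
z\le Q'+a\max(\delta,0). \tag{7}
$$

*Case $\delta\ge0$.* Let $\kappa=(Q'-1)/(P-1)\ge1+\delta/k$. By (7), $Q-Q'\le r+a\delta\le r\kappa$. Hence
$$
\frac{Q-Q'}Q\le\frac{r\kappa}{Q'+r\kappa}\le\frac{r\kappa}{P+r}.
$$
It follows that
$$
\frac{1-1/Q}{1-1/Q'}=1+\frac{Q-Q'}{Q(Q'-1)}\le1+\frac r{(P+r)(P-1)}=\frac{1-1/(P+r)}{1-1/P}.
$$
This says $G_k(r)\le g(k+1)$, a contradiction.

*Case $\delta<0$.* Since $N-1\ge k+1$,
$$
\frac{k+1}{1+\beta k}\le(k+1)^{1-\beta}\le z'<P-1.
$$
Thus $\beta k(P-1)>1+r$. By (7), $z<P$, so $R(P)>R(z)=P(P-1)$. This rearranges to $r^2(P+k)>\beta P^2(P-1)$. Using $k\le P$, we obtain
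$$
2r^2P\ge r^2(P+k)>\beta P^2(P-1)>(1+r)P.
$$
This is impossible for $0<r<1$. Hence $k=h$.

Now suppose $1\le\alpha\le h(h-1)/4$. At $k=h$ and $r=1$ we have $P=h$ and $z\le h+1$. Therefore
$$
R(z)\le\frac{(h+2)(h+1)}{1+\beta(h+1)}\le h(h-1),
$$
where the last step uses $\beta h(h-1)\ge4$. By (6), $G_h'(1)\ge0$. By (5) and the log-concavity of $F_h$, the maximum of $G_h$ is $G_h(1)=g(h)$. ∎

*Remark.* The term $G_h$ cannot be omitted in general, even for odd $n$. For $n=5$ and $\alpha=4/3$ we have $g^*=g(2)$. At $k=2$, $r=1$ we find $R(z)\approx2.12>2$, so $G_2'(1)<0$ and $\mathrm{POF}>g^*$.

### The extremal configuration for every $\beta>0$

The ratio $A/B$ is a weighted mean of the $c_i$. It is homogeneous of degree one, and on $(0,1]^n$ it is at most $n(\min_ic_i)^{\min(1,\beta)}$. So $F$ attains a maximum $t$ on $D$. We have $t>1$, by (5) with $k=1$ and $r$ slightly below $1$.

Replacing $(c,y)$ by $(c/\lambda,\lambda y)$ with $\lambda=\max_ic_i$ preserves $F$. After re-solving the knapsack problem and relabelling, we obtain a maximizer with
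$$
\max_ic_i=1,\qquad y=(\underbrace{1,\dots,1}_k,\theta,0,\dots,0),\qquad0\le\theta<1.
$$
Fix any maximizer of this form, and put $x=k+\theta$. Since $A/B\le1$, we have $x\ge t>1$.

Define $\varphi(\xi)=(\xi-t)\xi^{-\beta}$. Then
$$
\varphi'(\xi)=\xi^{-\beta-1}\big(\xi+\beta(t-\xi)\big),\qquad
-\varphi''(\xi)=\beta\xi^{-\beta-2}\big(2\xi+(\beta+1)(t-\xi)\big). \tag{8}
$$
Let $\xi^*=\beta t/(\beta-1)$ if $\beta>1$, and $\xi^*=\infty$ otherwise. The function $\varphi$ is strictly increasing and strictly concave up to $\xi^*$, and strictly decreasing afterwards.

For our fixed $y$, the vector $c$ maximizes
$$\sum_i\varphi(xc_i)=x^{-\beta}(xA-tB)$$
subject to $(c,y)\in D$, and the maximum is $0$. Lowering a price preserves feasibility, so every maximizing vector has $xc_i\le\xi^*$ for all $i$. In particular $x\le\xi^*$. By strict concavity, the maximizing vector is unique.

If $y_i\ge y_j$ and $c_i>c_j$, swapping these two prices would give a second maximizing vector. So $y_i\ge y_j$ implies $c_i\le c_j$. Thus $y\ne\mathbf 1$, since otherwise $c=\mathbf 1$ and $c\cdot y>1$. The budget is therefore tight, and
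$$
c=(\underbrace{a,\dots,a}_k,b,1,\dots,1),\qquad a\le b\le1,\qquad ka+\theta b=1. \tag{9}
$$
If $\theta=0$, then $b=1$, $a=1/k$ and $1-1/t=g(k)$.

Next we check that $v(c)\le\mathbf 1$. The largest coordinate of $v(c)$ is $v_1$. If $\theta=0$, then $v_1=kav_1\le c\cdot v=1$. If $\theta>0$, vary $c_1$ and adjust $y_{k+1}$ to keep the budget tight. Stationarity gives
$$
\frac1{bx}=\frac{\partial}{\partial c_1}\log\frac AB=v_1\Big(1+\beta\Big(\frac A{aB}-1\Big)\Big)\ge v_1. \tag{10}
$$
Since $bx\ge ka+\theta b=1$, again $v_1\le1$. By Lemma 5, $\Gamma=t$.

Finally we compare $t$ with $g$. Put
$$
\bar\varphi(\xi)=\varphi(\min(\xi,\xi^*)),\qquad \Psi(\xi)=\xi(1-t)+(n-\xi)\bar\varphi(\xi).
$$
Let $\Lambda(\xi)=1-t+(1+\beta(t-1))(\xi-1)$ be the tangent to $\varphi$ at $1$. By (9), $k\Lambda(xa)+\theta\Lambda(xb)=x(1-t)$. Using $\varphi(xa)\le\Lambda(xa)$, we get
$$
0=k\varphi(xa)+\varphi(xb)+(n-k-1)\varphi(x)\le\Psi(x)-\gamma, \tag{11}
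$$
where
$$
\gamma=\theta\big[\Lambda(xb)-\varphi(xb)\big]+(1-\theta)\big[\varphi(x)-\varphi(xb)\big].
$$
Both brackets are nonnegative. The first vanishes only if $xb=1$, and the second only if $b=1$. Since $x>1$, we have $\gamma>0$ whenever $\theta>0$.

The inequality $\Psi(x)\ge0$ rearranges to $1-1/t\le g(x)$. Hence
$$
\mathrm{POF}\le g(x),\quad\text{with strict inequality if }\theta>0. \tag{12}
$$

### Part (b)

The formula follows from (9) and $\Gamma=t$, since every admissible triple $(k,a,b)$ defines a point of $D$.

Fix $n\ge4$, and suppose a maximizing triple has $b=1$. By (5), $\mathrm{POF}\ge G_1(1-\alpha)$, and $G_1(1-\alpha)/\alpha$ has a positive limit as $\alpha\to0$. On the other hand, $g\le n2^{-1/\alpha}$ on $[2,n]$. So for small $\alpha$, (12) forces $1<x<2$. Then $k=1$, $\theta>0$ and $a=1-\theta$.

Put $d_i=c_i\,\partial_{c_i}\log(A/B)$. By (10), $d_1=a/x$. Lowering $c_2$ with $c_2y_2$ fixed cannot increase $F$, so $d_2\ge\theta/x$. By symmetry, $d_2=\dots=d_n$. Euler's identity now gives
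$$
1=\sum_id_i\ge\frac{1+(n-2)\theta}{1+\theta}>1,
$$
a contradiction. ∎

### Part (c)

Here $\beta>1$. For every integer $j\in[1,n]$,
$$\Psi(j)\le0. \tag{13}$$
To see this, give $j$ players $(c_i,y_i)=(1/j,1)$, give the others $(\min(1,\xi^*/j),0)$, and use $F\le t$.

*The value $t$ is large.* Let $j=\lceil(1+\alpha)t\rceil$. If $j\le n$, then (13) and $\bar\varphi(j)\ge\varphi(j)\ge\alpha tj^{-\beta}$ give
$$
n\le j+\beta j^{1+\beta}(1-1/t)\le\beta j^{1+\beta}.
$$
The bound $n\le\beta j^{1+\beta}$ also holds if $j>n$. Now $j\le(1+\alpha)(t+1)$ and $(1+1/\beta)^{1+\beta}\le4$, so $n\le4\beta(t+1)^{1+\beta}$. The hypothesis on $n$ yields $t\ge25\beta^2$.

*A lower bound on $\gamma$.* We have $\Lambda(1+\alpha)=\alpha>0$ and $\varphi(x)\ge0$. Since $(1+\alpha)^\beta\le e$, we also have $-\varphi(1+\alpha)\ge(t-2)/e$.

If $xb\ge1+\alpha$, the first bracket in $\gamma$ is at least $(t-2)/e$, because $\Lambda-\varphi$ increases on $[1,\xi^*]$. If $xb<1+\alpha$, the second bracket is at least $(t-2)/e$. In both cases,
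$$
\gamma\ge\theta(1-\theta)(t-2)/e\ge8\beta^2\,\theta(1-\theta).
$$

*An upper bound on $\Psi(x)$.* The function $\Psi$ is $C^1$ and piecewise $C^2$, and it is affine beyond $\xi^*$. For $\xi\in[k,k+1]$ we have $\xi>t-1\ge24\beta^2$. If also $\xi<\xi^*$, then (8) gives
$$\varphi'(\xi)\le\frac2{t-1},\qquad -\varphi''(\xi)\le\frac{3\beta}{(t-1)^{1+\beta}}.$$
Using $n\le4\beta(t+1)^{1+\beta}$, we get
$$
-\Psi''=2\varphi'-(n-\xi)\varphi''\le\frac4{t-1}+12\beta^2\Big(\frac{t+1}{t-1}\Big)^{1+\beta}\le\frac16+12e^{1/6}\beta^2<15\beta^2.
$$
Together with (13) at $k$ and $k+1$, this gives $\Psi(x)\le\frac{15}2\beta^2\theta(1-\theta)$.

By (11), $\gamma\le\Psi(x)$. The two bounds force $\theta=0$, so $\mathrm{POF}=g(k)$. Since $\mathrm{POF}\ge g^*$ by (5), we have $\mathrm{POF}=g^*$. ∎

### Part (d)

By (5) and (12), $g^*\le\mathrm{POF}\le\max_{[1,n]}g$. So (1) is tight if $g$ is maximized at an integer. Conversely, if (1) is tight, then (12) forces $\theta=0$, and $g$ is maximized at the integer $k$. ∎

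## 7. Proof of Theorem 4

For $\beta=1$ we have $A=\sum_iw_i$ and $B=\sum_ia_i^2/c_i$. Apply Steps 1 and 2 of Section 4. Subject to $\sum_{i\in T}c_i=r$, the minimum of $\sum_{i\in T}a_i^2/c_i$ is $(\sum_{i\in T}a_i)^2/r$, by Cauchy–Schwarz. This proves the formula.

For hardness we reduce from the NP-complete problem PARTITION [4]: given positive integers $a_1,\dots,a_m$ with sum $2s$, does some subset sum to $s$?

We may assume that every $a_i\le s/8$. To arrange this, append sixteen copies of an integer larger than the original sum. Every balanced partition has eight copies on each side, so the answer is unchanged. It follows that $\sum_{i=1}^ma_i^2\le s^2/4$.

Take players $0,1,\dots,m$, not listed in order of $L_i$, with
$$
L_i=2sa_i-a_i^2\ \ (i\ge1),\qquad L_0=\frac{s^2}4,\qquad a_0^2=s^2-\sum_{i=1}^ma_i^2,\qquad w_i=\frac{a_i^2}{L_i}\ \ (i\ge0).
$$
All $w_i$ and $L_i$ are positive rationals of polynomial size, and every $L_i\le s^2/4$. Since $\frac34s^2\le a_0^2<s^2$, we also have $L_0<2sa_0-a_0^2$.

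Put $\sigma=\sum_{i\in T}a_i$. In the fraction of Theorem 4, the denominator minus the numerator is at least
$$
(\sigma-s)^2+(1-r)\big(\sigma^2/r-L_p\big),
$$
with equality exactly when $0\notin T$. If $\sigma<s/2$, this expression is positive, because $(\sigma-s)^2>s^2/4\ge L_p$. If $\sigma\ge s/2$, its second term is nonnegative.

So the fraction can reach $1$ only if $0\notin T$ and $\sigma=s$. In that case it equals $1$ at $r=1$. Hence $\Gamma\ge\sum_iw_i$ if and only if the PARTITION instance has a solution. ∎
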